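\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\K}{\mathbf{K}}
\DeclareMathOperator{\Int}{int}

\title{A small exotic $S^1\times\R^3$ that does not embed in the $4$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth manifold homeomorphic to $S^1\times\R^3$ that does not embed smoothly in $S^4$, although each of its compact subsets embeds smoothly in $\R^4$. It embeds in no closed definite $4$-manifold with trivial first homology, and there are continuum many such examples. This settles, for $S^1\times\R^3$, the question of whether every small smoothing embeds in $\R^4$. The original question, for smoothings of $\R^4$, is not settled here. We also find an open subset of $\R^4$, homeomorphic to $S^1\times\R^3$, all of whose handle decompositions have infinitely many $3$-handles.
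\end{abstract}

\maketitle

\section{Introduction}
The theorems of Freedman and Donaldson produced smooth manifolds that are homeomorphic but not diffeomorphic to $\R^4$. The first examples were exotic for a reason visible on a compact subset: some compact piece does not embed in $S^4$. Later examples, such as those of De Michelis--Freedman \cite{DF}, are open subsets of the standard $\R^4$.

A smooth open $4$-manifold is called \textit{small} if each of its compact subsets embeds smoothly in $\R^4$. It is a long-standing question whether every small exotic $\R^4$ embeds in $\R^4$; see \cite[Section~9.4]{GS} for background. The slice $\R^4$'s, which have recently been distinguished from one another by end Floer homology \cite{EHL,Chen}, all embed by construction.

The question makes sense for any open $4$-manifold. In dimension three, Kister--McMillan \cite{KMc} showed that a contractible open manifold can fail to embed in $\R^3$ while all of its compact subsets embed. Their obstruction comes from the wild topology of the end. No topological obstruction of this kind is available for the interior of a compact manifold, since such a manifold is homeomorphic to a relatively compact open subset of itself.

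The main result of this paper is that the smooth question has a negative answer for the interior of $S^1\times B^3$. We know of no earlier example that is homeomorphic to the interior of a compact manifold.

\begin{Thm}\label{thm:main}
There is a small smooth manifold $M$, homeomorphic to $S^1\times\R^3$, that does not embed smoothly in any closed definite $4$-manifold $\Sigma$ with $H_1(\Sigma)=0$. In particular, $M$ does not embed in $\R^4$, in a homology $4$-sphere, or in any $\#^k\CP^2$.
\end{Thm}

Thus the failure to embed is seen neither by the topology of $M$ nor by any one compact subset. We stress that Theorem~\ref{thm:main} does not answer the question for $\R^4$ itself. Our argument needs $H^1(M)\ne0$, as explained in Remark~\ref{rmk:R4}.

\begin{Cor}\label{cor:many}
There are continuum many pairwise non-diffeomorphic manifolds with the properties in Theorem~\ref{thm:main}.
\end{Cor}

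We now describe the construction, the obstruction, and a second application. Statements proved later in a more precise form carry the corresponding number in parentheses.

\textbf{Convention.} \textit{Manifolds and embeddings are smooth unless called topological, and closed manifolds are connected. Homology has integer coefficients unless others are shown. The zero form counts as definite, and $E_8$ is negative definite. We write $\Delta_K\in\F_2[u^{\pm1}]$ for the symmetrized Alexander polynomial of a knot $K$, reduced modulo $2$.}

\subsection{Infinite knot surgery}
Our examples come from the knot surgery of Fintushel--Stern \cite{FS}, performed along infinitely many parallel copies of the unknotted torus in $S^4$. We first delete a compact set $\Lambda$ on which the tori accumulate. This set is a topological $S^2\times I$, built from Casson handles so that a neighborhood of it also embeds in a rational elliptic surface. The use of Casson handles to place one open set in several closed manifolds goes back to the first constructions of exotic $\R^4$'s \cite{G83}; see also \cite{G17}.

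\begin{Prop}[Proposition~\ref{prop:M}]\label{prop:intro_M}
For every sequence of knots $\K=(K_1,K_2,\dots)$, the resulting manifold $M_\K$ is small and homeomorphic to $S^1\times\R^3$. If every $K_m$ is the unknot, then $M_\K$ is the open subset $M_0=S^4\setminus\Lambda$ of $\R^4$.
\end{Prop}

\subsection{An obstruction to embeddings}
An embedding of $M_\K$ lets us cut out a compact core and glue in a piece of the elliptic surface. The result is a closed manifold with $b^+=1$ that contains all of the knot surgeries. Its Seiberg--Witten invariants give a Laurent polynomial, which is nonzero by wall-crossing.

\begin{Thm}[Theorem~\ref{thm:divide}]\label{thm:intro_divide}
Suppose that $M_\K$ embeds in a closed definite $4$-manifold $\Sigma$ with $H_1(\Sigma)=0$. Then there is a nonzero $p\in\F_2[u^{\pm1}]$ that is divisible by $\Delta_{K_1}\cdots\Delta_{K_n}$ for every $n$.
\end{Thm}

\subsection{Small manifolds that need $3$-handles}
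Taylor \cite{Tay} showed that some exotic $\R^4$'s need infinitely many $3$-handles. His examples are not small, and his invariant vanishes on open subsets of $\R^4$. Combining his idea of doubling a compact piece with the gluing above, we obtain the same conclusion for an open subset of $\R^4$.

\begin{Thm}\label{thm:handles}
For every $\K$, every proper Morse function $M_\K\to[0,\infty)$ has infinitely many critical points of index $3$. In particular, this holds for the open subset $M_0\subset\R^4$, and no $M_\K$ admits a Stein structure with either orientation.
\end{Thm}

\subsection{Proof of Theorem~\ref{thm:main}}
Let every $K_m$ be the trefoil, and put $M=M_\K$. By Proposition~\ref{prop:intro_M}, $M$ is small and homeomorphic to $S^1\times\R^3$. If $M$ embedded in a manifold $\Sigma$ as in the statement, Theorem~\ref{thm:intro_divide} would give a nonzero Laurent polynomial divisible by every power of $u+1+u^{-1}$. This is impossible.\qed

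\subsection{Organization of the paper}
In Section~\ref{sec:construction}, we construct $M_\K$ and prove Proposition~\ref{prop:intro_M}. In Section~\ref{sec:obstruction}, we associate a closed manifold and a polynomial to an embedding, and prove Theorem~\ref{thm:intro_divide}. Section~\ref{sec:applications} contains the proofs of Corollary~\ref{cor:many} and Theorem~\ref{thm:handles}.

\section{Construction of the smoothings}\label{sec:construction}
In this section, we first work in a standard smooth model. We then replace its two $2$-handles by Casson handles, which changes the smooth structure but not the topology.

\subsection{Knot surgery on the standard torus}\label{sbsec:model}
Let $T\subset\R^3$ be a round torus of revolution. Let $a\subset T$ be the circle of revolution nearest the axis, and let $b\subset T$ be a meridian. They bound disks on opposite sides of $T$. Thicken $T$ to $T\times[-1,1]$ and add neighborhoods of these disks, along $a\times\{1\}$ and $b\times\{-1\}$. The result is a spherical shell $Y_0\subset\R^3$. Put
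$$Y=Y_0\times[-1,1]\subset\R^4\subset S^4,\qquad N=T\times[-1,1]\times[-1,1]\cong T^2\times D^2.$$
Then $Y$ is obtained from $N$ by attaching $2$-handles along two disjoint circles in $\partial N$, with their product framings. We still call these circles $a$ and $b$. Also, $Y$ is a tubular neighborhood of an unknotted $2$-sphere, so $S^4$ is obtained from $Y$ by attaching a $3$-handle and a $4$-handle.

Identify $\Int Y_0$ with $S^2\times\R$ in such a way that $T\subset S^2\times(-1,1)$. Since $T$ separates the two ends, it is homologous to $S^2\times\{0\}$. Now $\Int Y=S^2\times\R\times(-1,1)$. For $J\subset(-1,1)$, put
$$B(J)=S^2\times[-1,1]\times J.$$
Fix disjoint closed intervals $I_1,I_2,\dots$ in $(0,\frac12)$ that decrease to $0$, and interior points $s_m\in I_m$. Let $T_m=T\times\{s_m\}$. Choose a rotation-invariant tubular neighborhood
$$\nu_m\subset\Int N\cap\Int B(I_m)$$
of $T_m$.

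Rotation identifies the complement of a plane in $\R^4$ with $S^1\times H$, where $H$ is an open half-space. In these coordinates, $T_m=S^1\times O_m$ and $\nu_m=S^1\times\nu(O_m)$, where the $O_m\subset H$ are round circles in parallel planes. Let $E(K)$ be the exterior of a knot $K$. \textit{Knot surgery on $T_m$ with $K$} replaces $\nu_m$ by $S^1\times E(K)$. The gluing is the identity on $S^1$. It takes the meridian of $K$ to the longitude of $O_m$, and the longitude of $K$ to the meridian of $O_m$.

The first part of the next lemma is a familiar fact about spun manifolds; compare \cite{Mon}.

\begin{Lem}\label{lem:standard}
\begin{enumerate}
\item Knot surgery on finitely many of the tori $T_m\subset S^4$ gives a manifold diffeomorphic to $S^4$.
\item Knot surgery on $T_m\subset B(I_m)$ gives a manifold diffeomorphic to $B(I_m)$ rel boundary.
\end{enumerate}
\end{Lem}
\begin{proof}
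(1) The solid tori $\nu(O_m)$ lie, unknotted, in disjoint $3$-balls $\beta_m\subset H$. The exterior of an unknot in $S^3$ is a solid torus whose meridian is the longitude of the unknot. Gluing $E(K)$ to this solid torus as above gives $S^3$. So replacing $\nu(O_m)$ by $E(K)$ turns $\beta_m$ into a $3$-ball, which is diffeomorphic to $\beta_m$ rel boundary. Now multiply by $S^1$.

(2) Let $S_K$ be the result of this one surgery on $S^4$. Put $R=S^4\setminus\Int B(I_m)\cong S^1\times B^3$, which lies in both $S^4$ and $S_K$.

The manifold $S^4\setminus\Int\nu_m$ has two spin structures. They are distinguished by their restrictions to a meridian of $T_m$ with the product framing. This framed meridian bounds a framed surface in each filling, namely a normal disk in $\nu_m$ and a Seifert surface in $\{\mathrm{pt}\}\times E(K)$. Hence $S^4$ and $S_K$ induce the same spin structure on $S^4\setminus\Int\nu_m$, and therefore on $R$.

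Two orientation-preserving embeddings of $S^1\times B^3$ in $S^4$ that induce the same spin structure are isotopic. By (1) and isotopy extension, there is a diffeomorphism $S_K\to S^4$ that is the identity on $R$. Restrict it to the complement of $\Int R$.
\end{proof}

\subsection{A common open subset of $S^4$ and a rational surface}
We use the following facts about Casson handles. General references are \cite{Cas}, \cite{Fre} and \cite[Chapter~9]{GS}.
\begin{enumerate}
\item[(C1)] Attaching standard $2$-handles to the top of a finite Casson tower gives the standard $2$-handle. These identifications embed each Casson handle in the standard open $2$-handle, rel the attaching region \cite{Cas}.
\item[(C2)] Each Casson handle is homeomorphic to the standard open $2$-handle, rel the attaching region \cite[Theorem~1.1]{Fre}.
\item[(C3)] Given two Casson handles, there is a third that embeds in both, rel the attaching region \cite{G83}.
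\item[(C4)] Let $P$ be a simply connected $4$-manifold, and let $d_1,d_2$ be maps of disks to $P$ bounded by disjoint framed circles in $\partial P$. Suppose that $d_i\cdot d_j=0$ for all $i,j$, where self-intersections are computed using the framings. Suppose also that there are classes $r_1,r_2\in H_2(P)$ of even square with $d_i\cdot r_j=\delta_{ij}$. Then $P$ contains disjoint Casson handles attached along the two framed circles \cite[Lecture~I]{Cas}.
\end{enumerate}

Let $X=E(1)\#\overline{\CP^2}$, where $E(1)$ is the rational elliptic surface. Let $f\in H_2(X)$ be the fiber class and $\epsilon$ the new exceptional class. Recall that the complement of a regular fiber is simply connected, that $f$ has intersection number one with a section, and that
\begin{equation}\label{eq:lattice}
f^\perp/\Z f\cong E_8\oplus\langle-1\rangle.
\end{equation}

\begin{Lem}\label{lem:U}
There are Casson handles $CH_a,CH_b$ with the following property. Attach them to $N$ along the framed circles $a,b$, and let $U$ be the interior of the result. Then there are embeddings $j_+,j_-\colon U\to X$, one preserving and one reversing orientation, that take $T\times\{0\}$ to a regular fiber.
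\end{Lem}
\begin{proof}
Identify $N$ with a tubular neighborhood of a regular fiber, with either orientation. Then $P=X\setminus\Int N$ is simply connected, and $\epsilon$ is represented in $P$. Choose maps of disks $d_a,d_b$ to $P$ bounded by $a,b$.

The boundary $\partial P$ is $T\times\partial D^2$. Let $r_a$ be the class of the product of $\partial D^2$ with a circle parallel to $b$. Define $r_b$ in the same way from a circle parallel to $a$. With suitable orientations,
$$d_a\cdot r_a=d_b\cdot r_b=1,\qquad d_a\cdot r_b=d_b\cdot r_a=0.$$
Both $r_a$ and $r_b$ come from the boundary, so they pair trivially with all of $H_2(P)$.

Since $\pi_2(P)=H_2(P)$, we may add any class of $H_2(P)$ to either disk. This does not change the numbers just displayed. We make three adjustments.
\begin{itemize}
\item Adding $\epsilon$ to a disk changes the parity of its square. So we can make $d_a^2$ and $d_b^2$ even.
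\item Adding $r_b$ to $d_a$ raises $d_a\cdot d_b$ by one and preserves both squares. So we can arrange $d_a\cdot d_b=0$.
\item Adding $r_a$ to $d_a$ raises $d_a^2$ by two and preserves $d_a\cdot d_b$, and similarly for $r_b$ and $d_b$. So we can arrange $d_a^2=d_b^2=0$.
\end{itemize}
Now (C4) gives Casson handles in $P$ attached along $a$ and $b$. Do this for both orientations, and use (C3) on each circle to obtain a single pair of handles.
\end{proof}

By (C1), we regard $U$ as an open subset of $\Int Y\subset S^4$. By (C2), there is a homeomorphism
$$\psi\colon\Int Y=S^2\times\R\times(-1,1)\longrightarrow U$$
that is the identity on $\Int N$.

\begin{Lem}\label{lem:unknotted}
The complement in $S^4$ of the locally flat sphere $S=\psi(S^2\times\{0\}\times\{0\})$ is homeomorphic to $S^1\times\R^3$.
\end{Lem}
\begin{proof}
Let $U_n$ be the union of $N$ with the first $n$ stages of both Casson handles. For large $n$ we have $S\subset\Int U_n\subset U$. By (C1), $S^4$ is obtained from $U_n$ by attaching handles of index at least $2$. Hence
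$$\pi_1(\Int U_n\setminus S)\longrightarrow\pi_1(S^4\setminus S)$$
is surjective. This map factors through $\pi_1(U\setminus S)\cong\Z$. So $\pi_1(S^4\setminus S)$ is cyclic, and it is infinite by Alexander duality. A locally flat $2$-sphere in $S^4$ with group $\Z$ is topologically unknotted \cite[Theorem~11.7A]{FQ}.
\end{proof}

\subsection{The manifolds $M_\K$}
Put
$$\Lambda=\psi(B(\{0\})),\qquad Q=\psi\bigl(S^2\times[-2,2]\times[-\tfrac12,\tfrac12]\bigr),\qquad M_0=S^4\setminus\Lambda.$$
The sets $\psi(B(I_m))$ are disjoint, lie in $\Int Q$, and form a locally finite family in $M_0$. The $m$th one contains $\nu_m$, since $\psi$ is the identity on $\nu_m$. Given $\K=(K_1,K_2,\dots)$, define $M_\K$ by performing knot surgery on $T_m\subset M_0$ with $K_m$, for every $m$.

We need two more pieces of notation. Choose a point $t_n$ between $I_{n+1}$ and $I_n$, and let
$$M_\K^{(n)}\subset M_\K$$
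be the result of the first $n$ surgeries on $S^4\setminus\psi(B([0,t_n]))$. These open sets increase and exhaust $M_\K$. Let
$$A=S^4\setminus\Int Q.$$
This is a compact topological submanifold of every $M_\K$, with $\partial A=S^2\times S^1$.

\begin{Prop}\label{prop:M}
\begin{enumerate}
\item $M_\K$ is homeomorphic to $S^1\times\R^3$.
\item The inclusions of $A$ and of $M_\K^{(n)}$ in $M_\K$ are homotopy equivalences. The circle $\gamma=\{\mathrm{pt}\}\times S^1\subset\partial A$ generates $H_1(A)$.
\item Each $M_\K^{(n)}$ embeds in $\R^4$. Hence $M_\K$ is small.
\end{enumerate}
\end{Prop}
\begin{proof}
In the product coordinates given by $\psi$, each of $S$, $\Lambda$ and $\psi(B([0,t_n]))$ is the product of $S^2$ with a convex set in the interior of a rectangle. Its complement in $Q$ is therefore a half-open collar on $\partial Q$. Together with Lemma~\ref{lem:unknotted}, this proves (1) and (2) for $M_0$. Here $\gamma$ is a meridian of $S$.

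By Lemma~\ref{lem:standard}(2), transported by $\psi$, the $m$th surgery does not change $\psi(B(I_m))$ up to homeomorphism rel boundary. By local finiteness, these homeomorphisms combine to a homeomorphism $M_\K\to M_0$. It is the identity on $A$ and respects the exhaustions. This proves (1) and (2) in general.

Finally, $M_\K^{(n)}$ is a proper open subset of the manifold obtained from $S^4$ by the first $n$ surgeries. That manifold is $S^4$ by Lemma~\ref{lem:standard}(1), which proves (3).
\end{proof}

Surgery with the unknot changes nothing, so Proposition~\ref{prop:intro_M} follows.

\section{An obstruction to embeddings}\label{sec:obstruction}
Throughout this section, $\Sigma$ is a closed definite $4$-manifold with $H_1(\Sigma)=0$, oriented so as to be negative definite. By Donaldson's theorem \cite{Don}, its intersection form is $\langle-1\rangle^k$ for some $k\ge0$. We fix an embedding
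$$e\colon\mathcal O\to\Sigma,$$
where $\mathcal O\subset M_\K$ is an open set containing $A$.

\subsection{The closed manifold associated to an embedding}
Fix a compact smooth codimension-zero submanifold $C\subset U$ with $Q\subset\Int C$. Then $W=S^4\setminus\Int C$ is a compact smooth submanifold of $\Int A$. Let $j$ be whichever of $j_\pm$ has the same effect on orientations as $e|_A$. Define a closed oriented smooth manifold by
$$Z(e)=\bigl(X\setminus\Int j(C)\bigr)\cup_{\partial C}\bigl(\Sigma\setminus\Int e(W)\bigr).$$
Topologically, we can instead cut along $\partial Q=\partial A$. This gives
$$Z(e)=X^\circ\cup_{S^2\times S^1}D,\qquad X^\circ=X\setminus\Int j(Q),\qquad D=\Sigma\setminus\Int e(A).$$
The smooth structure of $Z(e)$ on $\Int D$ is the one inherited from $\Sigma$. Write $F$ for the class of the sphere $S^2\times\{\mathrm{pt}\}\subset\partial A$ in any of $X^\circ$, $D$ and $Z(e)$.

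Call a triple $(Z,F,\kappa)$ \textit{admissible} if the following hold:
\begin{itemize}
\item $Z$ is a closed oriented $4$-manifold with $H_1(Z)=0$ and $b^+(Z)=1$;
\item $F\in H_2(Z)$ is primitive, and $F^2=0$;
\item $\kappa\in H_2(Z)$ is characteristic, $\kappa\cdot F=0$, and $\kappa^2=2\chi(Z)+3\sigma(Z)$.
\end{itemize}

\begin{Lem}\label{lem:homology}
We have $H_2(D)/\Z F\cong H_2(\Sigma)$. In $H_2(Z(e))$,
$$F^\perp/\Z F\cong E_8\oplus\langle-1\rangle^{k+1}.$$
Moreover, there is a class $\kappa$ for which $(Z(e),F,\kappa)$ is admissible.
\end{Lem}
\begin{proof}
We apply the Mayer--Vietoris sequence three times.

For $\Sigma=e(A)\cup D$, Proposition~\ref{prop:M}(2) says that $H_2(A)=0$ and that $H_1(\partial A)\to H_1(A)$ is an isomorphism. Since $H_1(\Sigma)=H_3(\Sigma)=0$, we get $H_1(D)=0$ and an exact sequence
$$0\to\Z F\to H_2(D)\to H_2(\Sigma)\to0.$$

For $X=X^\circ\cup j(Q)$, the group $H_2(Q)$ is generated by $F$, and $F$ maps to $\pm f$. The connecting map $H_2(X)\to H_1(S^2\times S^1)$ is intersection with $f$, up to sign, so it is onto. Hence $H_1(X^\circ)=0$ and $H_2(X^\circ)\cong f^\perp$.

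For $Z(e)=X^\circ\cup D$, we now get $H_1(Z(e))=0$ and an exact sequence
$$0\to\Z\to H_2(X^\circ)\oplus H_2(D)\to H_2(Z(e))\xrightarrow{\ \cdot F\ }\Z\to0.$$
So there is a class $G$ with $G\cdot F=1$, and
$$F^\perp/\Z F\cong\bigl(H_2(X^\circ)/\Z F\bigr)\oplus\bigl(H_2(D)/\Z F\bigr).$$
This sum is orthogonal, and by \eqref{eq:lattice} it is $E_8\oplus\langle-1\rangle^{k+1}$.

The classes $F,G$ span an indefinite unimodular lattice of rank two, whose orthogonal complement is isomorphic to $F^\perp/\Z F$. Thus $b^+=1$ and $b^-=k+10$, so $2\chi+3\sigma=-(k+1)$.

The sum of the standard generators of $\langle-1\rangle^{k+1}$ is characteristic in $F^\perp/\Z F$ and has square $-(k+1)$. Lift it to $\kappa\in F^\perp$. After adding $F$ if necessary, we have $\kappa\cdot G\equiv G^2\pmod2$. Then $\kappa$ is characteristic in $H_2(Z(e))$.
\end{proof}

\subsection{A Seiberg--Witten polynomial}
Let $(Z,F,\kappa)$ be admissible. We identify $\mathrm{spin}^c$ structures with the Poincar\'e duals of their first Chern classes. For each $i\in\Z$, the class $\kappa_i=\kappa+2iF$ is characteristic and has square $2\chi+3\sigma$. So its Seiberg--Witten moduli space has expected dimension zero.

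Call the component of the positive cone whose closure contains $F$ the forward cone. Each $\kappa_i$ has two Seiberg--Witten invariants $SW^\pm(\kappa_i)$, one for each chamber, which we reduce modulo $2$. We label the chambers as follows. If $\omega$ is the forward self-dual harmonic class of a metric, then a small perturbation computes $SW^+(\kappa_i)$ when $\kappa_i\cdot\omega>0$, and $SW^-(\kappa_i)$ when $\kappa_i\cdot\omega<0$. Define the formal series
$$p(Z,F,\kappa)=(1+u)\sum_{i\in\Z}SW^+(\kappa_i)\,u^i.$$

\begin{Lem}\label{lem:nonzero}
The series $p(Z,F,\kappa)$ is a nonzero element of $\F_2[u^{\pm1}]$.
\end{Lem}
\begin{proof}
Fix a metric and a small generic perturbation. Only finitely many $\mathrm{spin}^c$ structures of nonnegative expected dimension have nonempty moduli space \cite{Mor}. Since $F\cdot\omega>0$, it follows that $SW^+(\kappa_i)=0$ for $i\gg0$, and $SW^-(\kappa_i)=0$ for $i\ll0$.

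Because $b_1(Z)=0$, the wall-crossing formula \cite{KM,LL} gives $SW^+(\kappa_i)+SW^-(\kappa_i)=1$ for all $i$. So the sequence $SW^+(\kappa_i)$ equals $1$ for $i\ll0$ and equals $0$ for $i\gg0$. The coefficients of $p$ are its consecutive differences. Only finitely many of them are nonzero, and their sum is $1$.
\end{proof}

Let $T'\subset Z$ be a torus in the class $\pm F$. Let $Z_K$ be obtained by replacing a tubular neighborhood of $T'$ by $S^1\times E(K)$, with the longitude of $K$ glued to the meridian of $T'$. Collapsing $E(K)$ to a solid torus gives a map $Z_K\to Z$ that is an isomorphism on homology and preserves intersection forms. We use it to identify $H_2(Z_K)$ with $H_2(Z)$. In particular, $(Z_K,F,\kappa)$ is admissible if and only if $(Z,F,\kappa)$ is.

\begin{Thm}[Knot surgery formula {\cite{FS,MT,Tau}}]\label{thm:FS}
If $(Z,F,\kappa)$ is admissible, then
$$\sum_iSW^+_{Z_K}(\kappa+2iF)\,u^i=\Delta_K(u)\sum_iSW^+_Z(\kappa+2iF)\,u^i.$$
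Consequently, $p(Z_K,F,\kappa)=\Delta_K\cdot p(Z,F,\kappa)$.
\end{Thm}

This is the $b^+=1$ form of the formula, which concerns classes orthogonal to the torus. Fintushel--Stern \cite[Section~5]{FS} proved it in the simply connected case, for tori in cusp neighborhoods. For a general essential torus, it follows from Taubes' product formula along $T^3$ \cite[Theorem~1.1]{Tau} and the Meng--Taubes computation of the invariant of $S^1\times E(K)$ \cite{MT}.

\subsection{Divisibility}
Let $L_m\subset M_\K$ be the result of the $m$th surgery on $\psi(S^2\times[-2,2]\times I_m)$. This compact set meets $A$ only along $\partial A$.

\begin{Thm}\label{thm:divide}
Suppose that $(Z(e),F,\kappa)$ is admissible. Let $\mathcal I$ be a finite set of indices such that $L_m\subset\mathcal O$ for all $m\in\mathcal I$. Then $\prod_{m\in\mathcal I}\Delta_{K_m}$ divides the nonzero polynomial $p(Z(e),F,\kappa)$.
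\end{Thm}
\begin{proof}
For $m\in\mathcal I$, the manifold $Z(e)$ contains $e(L_m)\subset D$. So it contains the $m$th surgery region $S^1\times E(K_m)$, and these regions are disjoint. Replace each of them by the original $\nu_m$, and call the resulting closed manifold $Z'$. Then $Z(e)$ is obtained from $Z'$ by knot surgeries on the disjoint tori $T_m$, for $m\in\mathcal I$.

We check that $[T_m]=\pm F$ in $Z'$. Let $s$ be an endpoint of $I_m$. The torus $T_m$ is parallel to $T\times\{s\}$. Within the level $\psi(S^2\times[-2,2]\times\{s\})$, that torus is homologous to the sphere $\psi(S^2\times\{2\}\times\{s\})\subset\partial A$, which represents $F$.

Hence $(Z',F,\kappa)$ is admissible, and so is every intermediate triple. Applying Theorem~\ref{thm:FS} once for each $m\in\mathcal I$ gives
$$p(Z(e),F,\kappa)=p(Z',F,\kappa)\prod_{m\in\mathcal I}\Delta_{K_m}.$$
By Lemma~\ref{lem:nonzero}, both $p(Z(e),F,\kappa)$ and $p(Z',F,\kappa)$ are nonzero Laurent polynomials.
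\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro_divide}]
Take $\mathcal O=M_\K$, and choose $\kappa$ by Lemma~\ref{lem:homology}. The polynomial $p=p(Z(e),F,\kappa)$ is then fixed, and Theorem~\ref{thm:divide} applies to $\mathcal I=\{1,\dots,n\}$ for every $n$.
\end{proof}

\begin{Rmk}\label{rmk:R4}
The argument uses that the tori $T_m$ are homologically essential in $D$, which holds because they link $\gamma$. For an exotic $\R^4$ embedded in $S^4$, the core $A$ would be a topological ball and $D$ would be acyclic. Every torus in $D$ would then be null-homologous, and Theorem~\ref{thm:FS} would not apply. We do not have a substitute for it in that case.
\end{Rmk}

\section{Applications}\label{sec:applications}
In this section, we apply the construction of $Z(e)$ to embeddings that are defined only on part of $M_\K$. We use the following observation twice. If $\Sigma$ is a homology sphere, then $H_2(D)=\Z F$ by Lemma~\ref{lem:homology}, and $F$ links the core circle of $e(A)$ once. Therefore:
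\begin{equation}\label{eq:link}
\text{a closed oriented surface in $\Int D$ that links $e(\gamma)$ once represents $\pm F$.}
\end{equation}

\subsection{Continuum many examples}
Let $q_m$ be the $m$th odd prime, and let $\Delta_m$ be the mod $2$ Alexander polynomial of the torus knot $T(2,q_m)$. Up to a unit, $\Delta_m=(u^{q_m}+1)/(u+1)$. These polynomials are pairwise coprime nonunits.

For an infinite set $\mathcal S$ of positive integers, let $M_{\mathcal S}$ be the manifold $M_\K$ in which $K_m=T(2,q_m)$ for $m\in\mathcal S$, and $K_m$ is the unknot otherwise. By Proposition~\ref{prop:intro_M} and Theorem~\ref{thm:intro_divide}, each $M_{\mathcal S}$ has the properties in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:many}]
We show that if there is a diffeomorphism $\Phi\colon M_{\mathcal S}\to M_{\mathcal S'}$, then $\mathcal S\setminus\mathcal S'$ is finite. By symmetry, $\mathcal S$ and $\mathcal S'$ then differ by a finite set, and the corollary follows.

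Let $\Sigma_n\cong S^4$ be obtained from $S^4$ by the first $n$ surgeries defining $M_{\mathcal S'}$. Thus $M_{\mathcal S'}^{(n)}\subset\Sigma_n$. Choose $n_0$ with $\Phi(A)\subset M_{\mathcal S'}^{(n_0)}$. For $n\ge n_0$, restricting $\Phi$ gives an embedding
$$e_n\colon\Phi^{-1}\bigl(M_{\mathcal S'}^{(n)}\bigr)\to\Sigma_n.$$

The manifold $Z(e_n)$ is obtained from $Z(e_{n_0})$ by knot surgeries on the tori $T_m$ with $n_0<m\le n$. Each of these tori generates the second homology of $\psi(B([0,t_{n_0}]))$, which is the complement of $M_{\mathcal S'}^{(n_0)}$ in $\Sigma_{n_0}$. By Proposition~\ref{prop:M}(2), $\Phi(\gamma)$ generates $H_1(M_{\mathcal S'}^{(n_0)})$. So each torus links $\Phi(\gamma)$ once, and it represents $\pm F$ by \eqref{eq:link}.

Fix an admissible $\kappa$ for $Z(e_{n_0})$, and put $p_0=p(Z(e_{n_0}),F,\kappa)\ne0$. By Theorem~\ref{thm:FS},
$$p(Z(e_n),F,\kappa)=p_0\prod_{m\in\mathcal S',\ n_0<m\le n}\Delta_m.$$
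Now let $\ell\in\mathcal S\setminus\mathcal S'$. For large $n$, the domain of $e_n$ contains $L_\ell$, so $\Delta_\ell$ divides the left side by Theorem~\ref{thm:divide}. It is coprime to every $\Delta_m$ on the right, so it divides $p_0$. This is possible for only finitely many $\ell$.
\end{proof}

\subsection{Handle decompositions}
For Theorem~\ref{thm:handles}, we use Donaldson's theorem in place of the Seiberg--Witten polynomial.

\begin{Lem}\label{lem:no_sphere}
Let $e$ embed a neighborhood of $A\subset M_\K$ in a homology $4$-sphere $\Sigma$. Then no embedded $2$-sphere in $\Sigma\setminus e(A)$ links $e(\gamma)$ once.
\end{Lem}
\begin{proof}
By \eqref{eq:link}, such a sphere would represent the primitive class $\pm F$ of square zero in $Z(e)$. Surgery on it would give a closed smooth manifold with intersection form $F^\perp/\Z F$. By Lemma~\ref{lem:homology}, this form is $E_8\oplus\langle-1\rangle$. It is definite and not diagonalizable, which contradicts \cite{Don}.
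\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handles}]
Suppose that a proper Morse function $M_\K\to[0,\infty)$ has only finitely many critical points of index $3$. Consider its regular sublevel sets $V_t$, for $t$ above all these critical values.

The rest of $M_\K$ is attached to $V_t$ without $3$-handles. So $H_2(V_t)$ injects into $H_2(M_\K)=0$, with coefficients in $\Z$ or in any $\Z/q$. It follows that $H_2(V_t)=0$ and that $H_1(V_t)$ is free. Also, the maps $H_3(V_t)\to H_3(V_{t'})$ are surjections of finitely generated groups with direct limit $H_3(M_\K)=0$. So $H_3(V_t)=0$ for large $t$.

Choose such a $t$ with $A\subset\Int V_t$, and let $V$ be the component of $V_t$ containing $A$. Then $H^2(V)=H^3(V)=0$. The double $DV=V\cup-V$ retracts to $V$, so
$$H_i(DV)\cong H_i(V)\oplus H_i(V,\partial V)\cong H_i(V)\oplus H^{4-i}(V).$$
Thus $H_2(DV)=0$, and $H_1(DV)$ is free and carried by either half. The class of $\gamma$ is primitive in $H_1(DV)\cong H_1(V)$, because it maps to a generator of $H_1(M_\K)$.

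Choose disjoint circles $c_1,\dots,c_r$ in the interior of $-V$ that represent a basis of $H_1(DV)$, with $[c_1]=[\gamma]$. Surgery on these circles gives a homology $4$-sphere $\Sigma$ containing $V$. In the complement of the circles, $\gamma$ is homologous to a parallel copy of $c_1$. After the surgery, this parallel copy bounds a disk that meets the belt sphere of $c_1$ exactly once. Hence that belt sphere is disjoint from $A$ and links $\gamma$ once, contradicting Lemma~\ref{lem:no_sphere}.

For the last assertion, a Stein surface has a proper Morse function, bounded below, with all indices at most $2$.
\end{proof}

\end{document}
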